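\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Out}{{\rm Out}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ax}{{\rm Ax}}
\newcommand{\tw}{{\rm tw}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbY}{\mathbb{Y}}

\newtheorem{thm}{Theorem}
\newtheorem{theo}[thm]{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{The normal closure of a big Dehn twist in $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the normal closure of a big power of a Dehn twist $x\mapsto xw$ in the outer automorphism group of a free group $A*\langle x\rangle$ of rank at least $3$. If $w$ lies in no proper free factor of $A$, this normal closure is a right angled Artin group on conjugates of the power, and the quotient is acylindrically hyperbolic. For every other $w\neq 1$, and every exponent, it is not a right angled Artin group. We use a rotating family on the graph of corank one free factors, together with an automorphism-invariant small cancellation presentation.
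\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $F$ be a free group of rank $n\geq 3$, written as $F=A*\langle x\rangle$. A non-trivial element $w$ of $A$ defines an automorphism which is the identity on $A$ and sends $x$ to $xw$. Its class $\tau_w\in\Out(F)$ is the \emph{Dehn twist} with \emph{twistor} $w$. Up to conjugacy, these are the twists along the non-separating infinite cyclic splittings of $F$ \cite{Sw}. If $w$ belongs to a basis, $\tau_w$ is a Nielsen automorphism, and it abelianises to an elementary matrix. At the other extreme, we say that $w$ \emph{fills} $A$ if it lies in no proper free factor of $A$.

For mapping class groups, the normal subgroups generated by powers of Dehn twists are well understood. Ivanov asked whether all relations between such powers are the obvious ones \cite[\S 12]{I}. Dahmani proved that they are, for sufficiently divisible exponents \cite{D}. The quotients were then shown to be acylindrically hyperbolic by Dahmani, Hagen and Sisto \cite{DHS}, and hierarchically hyperbolic by Behrstock, Hagen, Martin and Sisto \cite{BHMS}; see \cite{CSW,MS} for later developments. Clay, Mangahas and Margalit found right angled Artin groups among the normal closures of powers of elements with large support \cite{CMM}. This does not happen for elements of small support, by work of Brendle and Margalit \cite{BM}.

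Much less is known in $\Out(F)$. The normal closure of a suitable power of a fully irreducible automorphism is free \cite{DGO}. Subgroups generated by powers of two Dehn twists were studied by Clay and Pettet \cite{CP1}. Bridson and Vogtmann asked about the quotients by powers of Nielsen automorphisms \cite{BV}, and these contain elements of infinite order for suitable exponents \cite{CH,MP}. We know of no earlier description of the normal closure of a big power of any Dehn twist.

One difficulty is that there is no good analogue of disjointness. On a surface, if the twist about a curve fixes a second curve, then the two twists commute. In a free group, a twist may fix the twistor of a second one, while the second moves the twistor of the first. We show that the structure of the normal closure depends sharply on whether the twistor fills.

\begin{theo}\label{theo;intro}
Let $F=A*\langle x\rangle$ be free of rank at least $3$, let $w\in A\setminus\{1\}$, and let $M_N$ be the normal closure of $\tau_w^N$ in $\Out(F)$.
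\begin{itemize}
\item If $w$ fills $A$, there is $N_0$ such that, for all $N\geq N_0$, the group $M_N$ is a right angled Artin group whose standard generators are conjugates of $\tau_w^N$. It is a free product of infinitely many copies of $F_\infty\times F_\infty$. Moreover, $\Out(F)/M_N$ is acylindrically hyperbolic.
\item If $w$ does not fill $A$, then, for all $N\geq 1$, some conjugate of $\tau_w^N$ is the product of two other conjugates, and $M_N$ is not isomorphic to any right angled Artin group.
\end{itemize}
\end{theo}

Here $F_\infty$ is the free group of countably infinite rank. In the first case, the defining relations only say that a twist of the form $x\mapsto ux$ commutes with a twist of the form $x\mapsto xv$ along the same free splitting. Thus the analogue of Ivanov's question has a positive answer for filling twistors, with no divisibility condition on the exponent, and so does the analogue of the Dehn filling theorem of \cite{DHS}. In the second case there is a relation of length three, which cannot follow from commutation and conjugation relations, since these have even exponent sum.

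This falls short of a complete analogue of \cite{D,DHS}. When $w$ does not fill, and in particular for Nielsen automorphisms, we give no presentation of $M_N$, and we do not decide whether the quotient is acylindrically hyperbolic. We also leave open the question, raised in \cite{BHMS}, of infinite hyperbolic quotients of mapping class groups.

Let us explain the proof. The conjugacy classes of corank one free factors are the vertices of a hyperbolic graph. At the vertex $A$ we place the group of all automorphisms $x\mapsto u^{-1}xv$, with $u,v$ in the characteristic subgroup $K$ of $A$ generated by the automorphic images of $w^N$. We have to show that its non-trivial elements rotate by a large angle.

There are two observations. First, an element that fills $A$ acts hyperbolically on the free splitting attached to every vertex other than $A$. A twisting number around this element, in the spirit of \cite{CP2}, is therefore defined away from that single vertex, and it is Lipschitz there. Second, the automorphic images of $w^N$ satisfy the classical $C'(1/6)$ condition. By Greendlinger's lemma, every non-trivial element of $K$ runs for a long time along the axis of \emph{some} filling element, and this provides the twisting number that detects its angle. The second observation is related to the persistence of long intersections of Genevois and Horbez \cite{GH}, and to the characteristic quotients of Coulon and Fournier-Facio \cite{CF}. We prove it by Stallings folds.

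We can then apply the theory of rotating families on projection complexes, in the form given in \cite{CMM,CM}, and lift polygons from the quotient as in \cite{DHS}. The general statement obtained in this way is Theorem \ref{theo;main}.

\numberwithin{thm}{section}

\section{A projection system for $\Out(F)$}

\subsection{Corank one free factors}

We write $G=\Out(F)$ and $r=n-1\geq 2$, and we fix a basis $a_1,\dots,a_r$ of $A$. Let $H$ be the stabiliser in $G$ of the conjugacy class of $A$.

For $u,v\in A$, let $t_{u,v}$ be the class of the automorphism that fixes $A$ pointwise and sends $x$ to $u^{-1}xv$. Thus $\tau_w=t_{1,w}$. The map $t:A\times A\to H$ is a homomorphism. It is injective, because $A$ has trivial centraliser in $F$. We let $\Aut(A)$ act on $F$ by fixing $x$, and we denote by $\iota$ the inversion of $x$.

If $F=A*\langle x'\rangle$, then $x'\in Ax^{\pm1}A$. Hence every element of $H$ has the form $t_{u,v}\,\alpha\,\iota^\epsilon$ with $\alpha\in\Aut(A)$ and $\epsilon\in\{0,1\}$. One has
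\begin{equation}\label{eq;conj}
\alpha\, t_{u,v}\,\alpha^{-1}=t_{\alpha(u),\alpha(v)},\qquad \iota\, t_{u,v}\,\iota=t_{v,u}.
\end{equation}

It also follows that a corank one free factor $B$ determines a unique $F$-tree $T_B$, the Bass--Serre tree of $F$ as an HNN extension of $B$ over the trivial group. If $B$ is generated by all the elements of a basis but one, the Cayley tree of that basis collapses onto $T_B$.

\begin{defi}
The vertices of the graph $\calX$ are the conjugacy classes of corank one free factors of $F$. Two vertices are adjacent if, for some basis $Y$ of $F$ and distinct $y,y'\in Y$, they are represented by $\langle Y\setminus\{y\}\rangle$ and $\langle Y\setminus\{y'\}\rangle$.
\end{defi}

We use the same letter for a factor and for its vertex. The group $G$ is transitive on oriented edges, so $H$ is transitive on the neighbours of $A$. Let $B_i$ be the neighbour obtained by omitting $a_i$ from the basis $(a_1,\dots,a_r,x)$.

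Recall that a loxodromic element $\varphi$ is WPD if, for a base vertex $o$ and every $\varepsilon$, there is $m$ such that only finitely many elements move both $o$ and $\varphi^mo$ by at most $\varepsilon$.

\begin{lemma}\label{lem;graph}
The graph $\calX$ is connected and hyperbolic, and the link of each vertex is connected. Fully irreducible elements of $G$ are loxodromic and WPD on $\calX$.
\end{lemma}

\begin{proof}
The vertices $A,B_1,\dots,B_r$ are pairwise adjacent. The group $G$ is generated by the inversions and the transvections $y\mapsto yy'$ of the standard basis, and each of these fixes one of the $n$ vertices. So $\calX$ is connected. Similarly, $H$ is generated by the inversions, the maps $a_i\mapsto a_ia_j$, which fix $B_i$, and the maps $x\mapsto xa_i$, which fix $B_j$ for $j\neq i$. So the link of $A$ is connected.

The vertices of $\calX$ correspond to the non-separating spheres in $\#_n(S^1\times S^2)$. The graph of these spheres, with edges given by disjointness, contains $\calX$ and has finitely many orbits of edges. It is therefore bi-Lipschitz to $\calX$.

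It is also $1$-dense and isometrically embedded in the graph of all essential spheres (compare \cite{HH}). Indeed, if a separating sphere is an interior vertex of a geodesic, its two neighbours intersect, so they lie on the same side of it. One can replace it by a non-separating sphere on the other side. The graph of all spheres is the free splitting graph, which is hyperbolic by Handel and Mosher \cite{HM}.

Adjacent vertices of $\calX$ contain a common non-trivial free factor, so the natural equivariant map from $\calX$ to the free factor graph is Lipschitz. Fully irreducible elements are loxodromic and WPD on the latter \cite[Theorem 9.3]{BF}, hence on $\calX$.
\end{proof}

\subsection{Angles}

Fix an integer $\delta\geq1$ such that, in a geodesic triangle of $\calX$, each vertex of a side is within $\delta$ of a vertex of the other two sides. Put $\theta=16\delta$.

For a vertex $v$, let $\rho_v$ be the path metric of $\calX\setminus\{v\}$. It takes finite values by Lemma \ref{lem;graph}. For $a\neq v$, let $\pi_v(a)$ be the set of neighbours of $v$ that lie on a geodesic from $v$ to $a$. The \emph{angle} at $v$ between $a$ and $b$ is
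$$d_v(a,b)={\rm diam}_{\rho_v}\big(\pi_v(a)\cup\pi_v(b)\big).$$
The following lemma is a standard consequence of hyperbolicity.

\begin{lemma}\label{lem;bgi}
If some geodesic $[a,b]$ avoids $v$, then $d_v(a,b)\leq\theta$.
\end{lemma}

\begin{proof}
Choose geodesics $[v,a]$ and $[v,b]$, with second vertices $a'$ and $b'$. It suffices to prove that $\rho_v(a',b')\leq\theta$, since the case $a=b$ then bounds the diameter of each $\pi_v(a)$.

Let $a_1$ be the vertex of $[v,a]$ at distance $\min\{3\delta,d(v,a)\}$ from $v$. If $a_1=a$, put $a_2=a$. Otherwise let $a_2$ be a vertex of $[v,b]\cup[a,b]$ within $\delta$ of $a_1$. In both cases $d(v,a_2)\leq4\delta$ and $\rho_v(a',a_2)\leq4\delta$. If $a_2\in[v,b]$, we follow this side back to $b'$ and get $\rho_v(a',b')\leq8\delta$.

Define $b_2$ symmetrically. We are left with the case where $a_2$ and $b_2$ both lie on $[a,b]$. The subsegment between them avoids $v$ and has length at most $8\delta$, so $\rho_v(a',b')\leq16\delta$.
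\end{proof}

The functions $d_v$ are $G$-equivariant and finite-valued. They satisfy the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF}:
\begin{itemize}
\item (Symmetry) $d_v(a,b)=d_v(b,a)$;
\item (Triangle inequality) $d_v(a,c)\leq d_v(a,b)+d_v(b,c)$;
\item (Behrstock inequality) $\min\{d_v(a,b),d_b(a,v)\}\leq\theta$;
\item (Properness) the set $\{v: d_v(a,b)>\theta\}$ is finite.
\end{itemize}
The first two are clear. If $d_v(a,b)>\theta$, then $v$ lies on any given geodesic from $a$ to $b$, which gives properness. The part of this geodesic between $a$ and $v$ avoids $b$, which gives the Behrstock inequality.

We fix once and for all a fully irreducible element $\varphi$ and a vertex $o$.

\begin{lemma}\label{lem;axis}
There is $\Theta\geq\theta$ such that $d_v(o,\varphi^mo)\leq\Theta$ for all $m\geq0$ and all $v\notin\{o,\varphi^mo\}$.
\end{lemma}

\begin{proof}
The orbit of $o$ is a quasi-geodesic. So there is $D$ such that, for $i\leq j$, every geodesic from $\varphi^io$ to $\varphi^jo$ lies within $D$ of $\{\varphi^lo: i\leq l\leq j\}$. Choose $c$ such that $d(o,\varphi^jo)>2D$ whenever $|j|\geq c$.

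Assume that $d_v(o,\varphi^mo)>\theta$. Then $v$ is within $D$ of some $\varphi^lo$ with $0\leq l\leq m$. Put $i=\max\{0,l-c\}$ and $j=\min\{m,l+c\}$. Geodesics from $o$ to $\varphi^io$, and from $\varphi^jo$ to $\varphi^mo$, avoid $v$. Hence
$$d_v(o,\varphi^mo)\leq 2\theta+d_{\varphi^{-i}v}(o,\varphi^{j-i}o).$$
Since $0\leq j-i\leq2c$, the last term is bounded, by properness.
\end{proof}

\subsection{Twisting numbers}

Let $T$ be a Cayley tree of $F$, or one of the trees $T_B$. An edge $e$ of $T$ cuts $F$ in two, according to the side of $e$ on which an element sends a base vertex. Edge stabilisers are trivial. Consequently, only finitely many edges of a Cayley graph join the two parts, and changing the base vertex changes the parts by finitely many elements.

Thus $e$ defines a partition of $\partial F$ into two clopen sets, independent of the base vertex. For a Cayley tree it is the usual partition of the ends. If a Cayley tree collapses onto $T_B$, a non-collapsed edge and its image define the same partition.

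Let $p\in F$ be hyperbolic on $T$, with axis $\Ax_T(p)$ and translation length $\|p\|_T$. For $\xi,\eta\in\partial F\setminus\{p^{\pm\infty}\}$, define
$$\tw_T(p;\xi,\eta)=\frac{\#\{\hbox{edges of }\Ax_T(p)\hbox{ separating }\xi\hbox{ from }\eta\}}{\|p\|_T}.$$

\begin{lemma}\label{lem;collapse}
If a Cayley tree $T$ collapses onto $T_B$, and $p$ is hyperbolic on $T_B$, then
$$|\tw_T(p;\xi,\eta)-\tw_{T_B}(p;\xi,\eta)|\leq1.$$
\end{lemma}

\begin{proof}
The collapse sends the axis onto the axis. Every segment of $\Ax_T(p)$ of length $\|p\|_T$ contains exactly $\|p\|_{T_B}$ non-collapsed edges. The edges of $\Ax_T(p)$ that separate $\xi$ from $\eta$ form a segment. If its length is between $k\|p\|_T$ and $(k+1)\|p\|_T$, for an integer $k$, then both twisting numbers lie in $[k,k+1]$.
\end{proof}

\begin{lemma}\label{lem;lipschitz}
Let $p$ fill $A$. Then $p$ is hyperbolic on $T_B$ for every vertex $B\neq A$. For fixed $\xi$ and $\eta$, the function $B\mapsto\tw_{T_B}(p;\xi,\eta)$ is $2$-Lipschitz for $\rho_A$.
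\end{lemma}

\begin{proof}
If $p$ is elliptic on $T_B$, it lies in a conjugate $B'$ of $B$. The intersection $A\cap B'$ is a free factor of $A$ containing $p$, so it equals $A$. Then $A$ is a free factor of $B'$ of the same rank, and $A=B'$.

The trees of two adjacent vertices are collapses of the same Cayley tree. The second assertion follows from Lemma \ref{lem;collapse}.
\end{proof}

For elements of $A$, the notations $\Ax(p)$ and $\|p\|$ without subscript refer to the Cayley tree of $A$ for the basis $a_1,\dots,a_r$.

\begin{defi}
A subgroup $K$ of $A$ is \emph{$m$-deep} if, for each $u\in K\setminus\{1\}$, there is an element $p$ filling $A$ such that $[1,u]\cap\Ax(p)$ has length at least $m\|p\|$.
\end{defi}

\begin{prop}[Large angles]\label{prop;angles}
Let $K$ be $m$-deep, and let $R$ be a normal subgroup of $H$ contained in $t(K\times K)$. Then, for all $g\in R\setminus\{1\}$ and all vertices $a\neq A$,
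$$d_A(a,ga)\geq \frac m2-1.$$
\end{prop}

\begin{proof}
If $B\in\pi_A(a)$, then $gB\in\pi_A(ga)$, so it suffices to bound $\rho_A(B,gB)$ from below. Since $H$ is transitive on the neighbours of $A$ and normalises $R$, we may assume that $B=B_1$.

Write $g=t_{u,v}$ and $x'=u^{-1}xv$. Let $T$ and $T'$ be the Cayley trees of the bases $(a_1,\dots,a_r,x)$ and $(a_1,\dots,a_r,x')$. They collapse onto $T_{B_1}$ and $T_{gB_1}$ respectively, and both contain the Cayley tree of $A$.

Assume that $u\neq1$, and let $p$ be given by the depth of $K$. Take $\eta=x^{+\infty}$. In $T$, the ray from $1$ to $\eta$ leaves the tree of $A$ at $1$. In $T'$ it leaves it at $u$, because $x=ux'v^{-1}$. Since $r\geq2$, there is an end $\xi$ of the tree of $A$ with the same projection to $\Ax(p)$ as the vertex $1$. Then
$$\tw_T(p;\xi,\eta)=0,\qquad \tw_{T'}(p;\xi,\eta)\geq m.$$
Lemmas \ref{lem;collapse} and \ref{lem;lipschitz} give $2\rho_A(B_1,gB_1)\geq m-2$.

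If $u=1$, then $v\neq1$. The same argument applies to $\eta=x^{-\infty}$, which leaves the tree of $A$ at $v$ in $T'$.
\end{proof}

\section{Rotating families}

\subsection{Statements}

We will show the following.

\begin{theo}\label{theo;main}
For each $n\geq3$ there is $m_0$ with the following property. Let $K$ be an $m_0$-deep subgroup of $A$. Let $R\neq\{1\}$ be a normal subgroup of $H$ contained in $t(K\times K)$, and let $M$ be its normal closure in $G$. Then:
\begin{itemize}
\item $M$ is the free product of infinitely many conjugates of $R$;
\item $M\cap H=R$;
\item $G/M$ is acylindrically hyperbolic.
\end{itemize}
\end{theo}

The theorems of \cite{D} assume that the rotation groups have proper isotropy, which we do not know for $R$. We use instead the following versions, for a single projection system, which do not need that assumption.

Suppose that a group acts on a set $\bbY$ carrying equivariant functions $d_v$ that satisfy the four projection axioms. A family of subgroups $R_v\leq{\rm Stab}(v)$, $v\in\bbY$, is \emph{$L$-spinning} if $R_{gv}=gR_vg^{-1}$ for all $g$ and $v$, and if $d_v(a,ha)\geq L$ for all $a\neq v$ and all $h\in R_v\setminus\{1\}$.

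\begin{theo}[{\cite[Theorem 1.6]{CMM}, \cite[Proposition 3.2]{CM}}]\label{theo;cmm}
In this setting, for every $C>0$ there is $L$ such that the following holds for every $L$-spinning family, where $M=\langle R_v: v\in\bbY\rangle$.
\begin{itemize}
\item $M$ is the free product of the groups $R_v$, for $v$ in a suitable set of representatives of the $M$-orbits in $\bbY$.
\item (Shortening pairs) There is a complexity function from $M$ to a well-ordered set such that, if $h\in M$ and $ha\neq a$, there are $v\in\bbY$ and $h_v\in R_v$ for which $h_vh$ has smaller complexity than $h$, and either $v\in\{a,ha\}$ or $d_v(a,ha)>C$.
\end{itemize}
\end{theo}

We apply this to the vertex set of $\calX$, with $C=4\Theta$, and we put $m_0=2L+2$. Let $R$ be as in Theorem \ref{theo;main}. The subgroups $R_{gA}=gRg^{-1}$ are well defined, since $R$ is normal in $H$, and they generate $M$. They form an $L$-spinning family by Proposition \ref{prop;angles}.

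\subsection{Closing polygons}

Let $\bar\calX$ be the graph whose vertices are the $M$-orbits of vertices of $\calX$, two distinct orbits being adjacent if they have adjacent representatives. Bars denote images in $\bar\calX$ or in $G/M$. The quotient map is $1$-Lipschitz, every path in $\bar\calX$ lifts from any lift of its origin, and every lift of a geodesic is a geodesic.

Call a pair of vertices $(a,b)$ \emph{rigid} if $d_v(a,b)\leq\Theta$ for all $v\notin\{a,b\}$. A \emph{chain} is a sequence of vertices $z_0,\dots,z_k$, with $k\leq4$ and $z_k\in Mz_0$, in which each step $(z_{i-1},z_i)$ is either declared rigid (and is a rigid pair), or comes with a path that lifts a geodesic of $\bar\calX$.

\begin{lemma}\label{lem;close}
Every chain can be replaced by one with $z_k=z_0$, in which each rigid step is an $M$-translate of the original one, and each path has the same image in $\bar\calX$ as the original one.
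\end{lemma}

\begin{proof}
Write $z_k=hz_0$ with $h\in M$. We argue by induction on the complexity of $h$. If $hz_0\neq z_0$, take a shortening pair $(v,h_v)$ for $h$ at $z_0$.

The vertex $v$ is one of the $z_i$, or lies on one of the paths. Otherwise each step has angle at most $\Theta$ at $v$, by rigidity or by Lemma \ref{lem;bgi}, and $d_v(z_0,z_k)\leq4\Theta=C$, which is excluded.

Apply $h_v$ to the part of the chain that follows an occurrence of $v$. As $h_v$ fixes $v$, we obtain a new chain, from $z_0$ to $h_vhz_0$. Its paths have the same images as before, and its rigid steps have only been translated by elements of $M$. The complexity has decreased, and the induction applies.
\end{proof}

\subsection{End of the proof of Theorem \ref{theo;main}}

By Lemma \ref{lem;close}, every geodesic triangle of $\bar\calX$ lifts to a geodesic triangle of $\calX$. Hence $\bar\calX$ is hyperbolic.

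Let $y=\varphi^mo$. The pair $(o,y)$ is rigid by Lemma \ref{lem;axis}. Consider the chain made of this rigid step, followed by a lift of a geodesic from $\bar y$ to $\bar o$. Closing it shows that $d(o,y)\leq d(\bar o,\bar y)$. Hence $\bar\varphi$ is loxodromic on $\bar\calX$.

We check that it is WPD. Given $\varepsilon$, choose $m$ so that the set
$$S=\{g\in G: d(o,go)\leq\varepsilon,\ d(y,gy)\leq\varepsilon\}$$
is finite, where $y=\varphi^mo$. Let $\bar g\in G/M$ move both $\bar o$ and $\bar y$ by at most $\varepsilon$. Lift a geodesic from $\bar o$ to $\bar g\bar o$, starting at $o$. It ends at $go$, for some preimage $g$ of $\bar g$. Consider the chain made of the rigid step $(y,o)$, this path, the rigid step $(go,gy)$, and a lift of a geodesic from $\bar g\bar y$ to $\bar y$. Closing it gives $h_1,h_2\in M$ such that
$$d(h_1o,h_2go)\leq\varepsilon,\qquad d(h_1y,h_2gy)\leq\varepsilon.$$
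Then $h_1^{-1}h_2g\in S$. So $\bar g$ lies in the image of the finite set $S$, as required.

The first assertion of the theorem follows from Theorem \ref{theo;cmm}. There are infinitely many factors because $\bar\calX$ is unbounded.

The group $R$ is conjugate in $M$ to one of these non-trivial free factors, so it is its own normaliser in $M$. As $H$ normalises $R$, we get $M\cap H=R$.

In particular $G/M$ contains $H/R$, which maps onto $\Out(A)$. So $G/M$ is not virtually cyclic. It has a loxodromic WPD element on a hyperbolic graph, and is therefore acylindrically hyperbolic \cite[Theorem 1.2]{O}. \qed

\section{Filling elements and small cancellation}

This section takes place in the Cayley tree of $A$. We say that $p\in A$ is \emph{root-free} if it is not a proper power. We stress that the constants below do not depend on $\|p\|$.

\subsection{Periods inside a free factor}

\begin{lemma}\label{lem;periods}
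Let $p$ be root-free and fill $A$. Let $z\neq1$ lie in a proper free factor of $A$. Then $\Ax(p)\cap\Ax(z)$ has length less than $6r\|p\|$.
\end{lemma}

\begin{proof}
Put $\ell=\|p\|$. Every letter occurs in the cyclic word of $p$, so $\ell\geq r$. As $p$ is root-free, some rotation $U$ of this cyclic word is a Lyndon word. In particular $U$ is unbordered: no non-empty proper prefix of $U$ is also a suffix \cite[Chapter 5]{Lo}.

Suppose that the conclusion fails. Let $Q$ be a proper free factor containing $z$, and let $\Gamma_Q$ be its Stallings core graph. Then $\Gamma_Q$ contains a path labelled $U^k$, with $k=6r-4$.

\emph{Choice of a graph.} Conjugate $Q$ so that it is based at a vertex of $\Gamma_Q$. At this vertex, attach loops labelled by reduced words that complete a basis of $Q$ to a basis of $A$. The resulting labelled graph $\Gamma_0$ maps to the rose by a homotopy equivalence. This map is a composition of folds \cite{St}, each of which is a homotopy equivalence and lowers the number of edges by one.

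Every vertex of $\Gamma_0$ has two outgoing edges with different labels, and folds preserve this property. So all the intermediate graphs have rank $r$ and no vertex of valence one. All of them contain a path labelled $U^k$.

If $\Gamma_0$ has at most $\ell$ edges, let $\Gamma=\Gamma_0$. Otherwise, let $\Gamma$ be the intermediate graph with exactly $\ell+1$ edges. The vertices of valence at least $3$ cut $\Gamma$ into arcs. There are at least $2$ and at most $3r-3$ arcs, so each has at most $\ell$ edges.

\emph{The path closes up.} Our path in $\Gamma$ is reduced, because its label is. For $2\leq j\leq k$, let $e_j$ be the oriented edge that carries the first letter of the $j$-th copy of $U$. There are $6r-5$ indices and at most $6r-6$ oriented ar  cs, so two of these edges, $e_j$ and $e_{j'}$, lie on the same oriented arc.

Suppose that $e_j\neq e_{j'}$, and that $e_j$ comes first along the arc. The segment between their origins has length between $1$ and $\ell-1$. The path crosses it at the beginning of the $j$-th copy of $U$, and also at the end of the $(j'-1)$-th copy. Its label is thus both a prefix and a suffix of $U$, which is impossible.

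Therefore $e_j=e_{j'}$, and our path contains a closed subpath labelled $U^s$, for some $s\geq1$. This loop is cyclically reduced and represents the conjugacy class of $p^s$. By uniqueness of cyclically reduced loops in a graph, it is the $s$-th power of the cyclically reduced loop $c$ that represents $p$ in $\Gamma$. In particular $c$ has length $\ell$.

If $\Gamma$ has $\ell+1$ edges, $c$ misses one of them. Otherwise $\Gamma=\Gamma_0$ and $c$ lies in $\Gamma_Q$. In both cases $c$ lies in a proper connected subgraph of a graph without vertices of valence one. So $p$ lies in a proper free factor, a contradiction.
\end{proof}

\subsection{An invariant small cancellation presentation}

Let $w$ be root-free and fill $A$. Let $\calP$ be the $\Aut(A)$-orbit of $\{w,w^{-1}\}$. Its elements are root-free and filling. Put $\kappa=60r|w|+1$, where $|w|$ is the word length of $w$.

\begin{lemma}\label{lem;pieces}
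If $p,q\in\calP$ have distinct axes, then $\Ax(p)\cap\Ax(q)$ has length at most $\kappa\|p\|$.
\end{lemma}

\begin{proof}
There is a basis $y_1,\dots,y_r$ of $A$ in which $q$ has length $|w|$. Choose a vertex $b$ on $\Ax(y_1)$, and let $b_i$ be its projection to $\Ax(y_i)$. If the axes of $y_1$ and $y_i$ are disjoint, the bridge between them lies in $\Ax(y_1y_i)$. So $[b,b_i]$ is always covered by two axes of primitive elements. Since
$$[b,y_ib]\subset[b,b_i]\cup[b_i,y_ib_i]\cup y_i[b_i,b],$$
the segment $[b,y_ib]$ is covered by five such axes. Consequently $[b,q^2b]$ is covered by $10|w|$ axes of primitive elements.

Every segment of $\Ax(q)$ of length at most $\|q\|$ has a $\langle q\rangle$-translate inside $[b,q^2b]$. It is therefore also covered by $10|w|$ axes of primitive elements. By Lemma \ref{lem;periods}, if such a segment lies in $\Ax(p)$, it has length at most $60r|w|\,\|p\|$.

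Finally, $\Ax(p)\cap\Ax(q)$ has length less than $\|p\|+\|q\|$. Otherwise $p$ and $q$ would commute, and have the same axis. After removing an end segment of length at most $\|p\|$, the previous bound applies.
\end{proof}

\begin{prop}\label{prop;deep}
Let $N>6\kappa$, and let $K$ be the subgroup of $A$ generated by $\{p^N: p\in\calP\}$. Then $K$ is characteristic and $(N/2)$-deep. It is free of infinite rank, and has a basis consisting of elements $p^N$ with $p\in\calP$.
\end{prop}

\begin{proof}
The subgroup $K$ is characteristic by construction. It is normally generated by the symmetrised set of words $p^N$, for $p\in\calP$ cyclically reduced.

Suppose that two distinct such words $p^N$ and $q^N$ have a non-empty common prefix. Then $q\neq p^{\pm1}$, so the two axes are distinct, and the prefix lies in their intersection. By Lemma \ref{lem;pieces} it has length at most $\kappa\|p\|<|p^N|/6$. The presentation thus satisfies $C'(1/6)$.

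By Greendlinger's lemma \cite[Theorem V.4.4]{LS}, the reduced word of any $u\in K\setminus\{1\}$ contains more than half of a relator $p^N$. So $[1,u]$ runs along the axis of a conjugate of $p$ for more than $N/2$ periods, and $K$ is $(N/2)$-deep.

In particular $K$ contains no non-trivial power of $a_1$. It is a non-trivial normal subgroup of infinite index, so it has infinite rank. By the theorem of Cohen and Lyndon for $C'(1/6)$ presentations \cite{CL}, it has a basis consisting of conjugates of relators.
\end{proof}

\section{Conclusion, application to Dehn twists, and Theorem \ref{theo;intro}}

\subsection{Filling twistors}

Assume that $w$ fills $A$. If $w=w_0^e$ with $e\geq1$, then $w_0$ fills $A$ and $\tau_w^N=\tau_{w_0}^{eN}$. We may therefore assume that $w$ is root-free.

Let $N>\max\{6\kappa,2m_0\}$, and let $K$ be as in Proposition \ref{prop;deep}. By (\ref{eq;conj}), the group $R=t(K\times K)$ is normal in $H$, and it is generated by conjugates of $\tau_w^N$. So its normal closure in $G$ is $M_N$.

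By Theorem \ref{theo;main}, $G/M_N$ is acylindrically hyperbolic, and $M_N$ is a free product of infinitely many conjugates of $R\simeq F_\infty\times F_\infty$. Take in each direct factor the basis given by Proposition \ref{prop;deep}, inverting its elements where necessary. This presents $M_N$ as a right angled Artin group on conjugates of $\tau_w^N$, and proves the first point of Theorem \ref{theo;intro}.

Theorem \ref{theo;main} also applies to the separating twist $t_{w,w}$, which sends $x$ to $w^{-1}xw$. The normal closure of its $N$-th power in $H$ is contained in $t(K\times K)$. So its normal closure in $G$ is a free product of subgroups of $F_\infty\times F_\infty$, again with acylindrically hyperbolic quotient.

\subsection{Non-filling twistors}

We compare centralisers in $M_N$ and in right angled Artin groups. A similar comparison is used for mapping class groups in \cite{CLM}. For an element $g$ of a group, let $Z(g)$ denote the centre of its centraliser in that group.

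\begin{lemma}\label{lem;raag}
In a right angled Artin group, possibly infinitely generated, let $a$ and $c$ generate a subgroup isomorphic to $\bbZ^2$. Then one of $Z(a)$, $Z(c)$, $Z(ac)$ is not cyclic.
\end{lemma}

\begin{proof}
We recall Servatius' centraliser theorem \cite{Se}. A cyclically reduced element $g\neq1$ is a product $g_1^{e_1}\cdots g_k^{e_k}$ of powers of its pure factors, whose supports are the factors of the maximal join decomposition of the support of $g$. Its centraliser is
$$\langle g_1\rangle\times\dots\times\langle g_k\rangle\times\Lambda,$$
where $\Lambda$ is generated by the standard generators outside the support that commute with all of it. In particular $Z(g)$ contains $\bbZ^k$.

Assume that $Z(a)$ is cyclic. After conjugation, $a=g_1^e$ has a single pure factor. Then $c=g_1^fh$ with $h\in\Lambda\setminus\{1\}$. Conjugating by an element of $\Lambda$, we may assume that $h$ is cyclically reduced. If $f\neq0$, then $c$ has at least two pure factors. If $f=0$, then $ac$ has at least two.
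\end{proof}

\begin{lemma}\label{lem;centre}
For every $w\in A\setminus\{1\}$ and $N\geq1$, the group $Z(\tau_w^N)$, computed in $M_N$, is cyclic.
\end{lemma}

\begin{proof}
Let $K$ be the normal closure of $w^N$ in $A$. It is non-abelian, and has trivial centraliser in $A$. By (\ref{eq;conj}), the elements $t_{u,1}$ with $u\in K$ belong to $M_N$, and they commute with $\tau_w^N$. So any $\Phi\in Z(\tau_w^N)$ commutes with all of them.

The conjugacy classes of $F$ fixed by all these $t_{u,1}$ are exactly those that meet $A$. Indeed, take a cyclically reduced word that involves $x$. After inverting it if necessary, it has an $A$-syllable $s$ that occurs as $xsx$, or as $x^{-1}sx$ with $s\neq1$. The automorphism $t_{u^j,1}$ cancels no letter $x^{\pm1}$, and replaces this syllable by $su^{-j}$, respectively $u^jsu^{-j}$. For a suitable $u\in K$, its length tends to infinity with $j$, so the class is not fixed.

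Therefore $\Phi$ sends every element of $A$ to an element that is elliptic on $T_A$. A finitely generated group of elliptic elements fixes a vertex, so $\Phi(A)$ is conjugate into $A$. Being a free factor of the same rank, it is conjugate to $A$. Thus $\Phi\in H$.

Write $\Phi=t_{s,s'}\,\alpha\,\iota^\epsilon$. By (\ref{eq;conj}), commuting with the elements $t_{u,1}$ forces $\epsilon=0$, and $s\alpha(u)s^{-1}=u$ for all $u\in K$. An automorphism of $A$ that is the identity on $K$ is the identity, since $K$ is normal with trivial centraliser. So $\alpha$ is the map $a\mapsto s^{-1}as$, whose class in $G$ is $t_{s^{-1},s^{-1}}$. Hence $\Phi=t_{1,v}$ with $v=s's^{-1}$.

Finally, $\Phi$ commutes with $t_{1,w^N}$, so $v$ lies in the centraliser of $w$ in $A$, which is cyclic.
\end{proof}

Assume now that $w$ does not fill $A$. We can write $A=Q*\langle y\rangle$ with $w\in Q$. Let $c=\tau_w^N$, and let $a$ be the class of the automorphism that fixes $Q$ and $x$, and sends $y$ to $yw^N$. Exchanging $x$ and $y$ shows that $a$ is conjugate to $c$.

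The product $ac$ fixes $Q$ and $xy^{-1}$, and sends $y$ to $yw^N$. Since $F=Q*\langle xy^{-1}\rangle*\langle y\rangle$, it is also conjugate to $c$. This is the announced relation.

The elements $a$ and $c$ commute. They generate $\bbZ^2$, because the automorphism $a^ic^j$ is inner only if it fixes the conjugacy classes of $x$ and $y$, that is, only if $i=j=0$. Conjugation by an element of $G$ is an automorphism of $M_N$. So $Z(a)$, $Z(c)$ and $Z(ac)$ are all cyclic, by Lemma \ref{lem;centre}. By Lemma \ref{lem;raag}, $M_N$ is not a right angled Artin group. This completes the proof of Theorem \ref{theo;intro}. \qed

\end{document}
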